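\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand\MSA{\mathcal{M}(\mathrm{SA})}
\newcommand\CoST{\mathcal{C}(\mathrm{ST})}
\newcommand\msa{\mathrm{msa}}
\newcommand\cst{\mathrm{cst}}
\newcommand\Res{\mathrm{Res}}
\newcommand\Nb{\mathrm{Nb}}
\newcommand\Lk{\mathrm{Lk}}
\newcommand\dist{\mathrm{dist}}
\newcommand\out{\mathrm{out}}
\newcommand\MSAMin{\textsc{MSAMinimization}}
\newcommand\CSTMin{\textsc{CSTMinimization}}

\title{\textbf{Tight Approximation Bounds for Labeling Simplicial Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Minimal Simplex Automaton and the compressed Simplex Tree are representations of a simplicial complex whose sizes depend on the labeling of the vertices. Boissonnat, Karthik C.~S.\ and Tavenas proved that finding an optimal labeling is NP-hard for both. In this paper, we determine the exponent of the best approximation ratio for both problems in every fixed dimension $d$. On $n$ vertices, the threshold is $n^{d-1/2}$ for the automaton and $n^{d-1}$ for the tree. These ratios are attained in polynomial time, up to constant factors, and it is NP-hard to improve either by a factor $n^{\varepsilon}$. As a consequence, the variable ordering problem for binary decision diagrams of size $s$ is NP-hard to approximate within $s^{1-\varepsilon}$.
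\end{abstract}

\section{Introduction}

The number of simplices in a complex grows quickly with the dimension, so memory is a central concern in computational topology. The Simplex Tree of Boissonnat and Maria \cite{BM} writes each simplex as the increasing word of its vertex labels and stores these words in a trie. Boissonnat, Karthik C.~S.\ and Tavenas \cite{BKT} compressed this trie in two ways. Merging equal subtrees gives the compressed Simplex Tree $\CoST$, and minimizing the trie as an automaton gives the Minimal Simplex Automaton $\MSA$.

Both sizes depend on the labeling. The problems of finding the best one, \MSAMin\ and \CSTMin, are NP-complete by Theorems 3 and 4 of \cite{BKT}, and Boissonnat and Mazauric \cite{BMaz} proved the corresponding result for the tree of maximal simplices. The reductions of \cite{BKT} start from Vertex Cover and address exact optimization. The approximation of \MSAMin\ is left there as an open problem, and we know of no later progress on either problem.

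Similar questions have been studied for ordered binary decision diagrams (OBDDs). Bollig and Wegener \cite{BW} showed that finding the best variable order is NP-hard, and Sieling \cite{S} ruled out every constant approximation ratio. Bhargava, Dutta, Ghosh and Tengse \cite{BDGT} proved NP-hardness for the algebraic analogue, and ruled out constant ratios under the Small Set Expansion conjecture.

In this paper, we find the approximation thresholds of both labeling problems in every fixed dimension (Table~\ref{tab}). For $\CoST$, an arbitrary labeling already has the best possible worst-case exponent. For $\MSA$, an arbitrary labeling guarantees the ratio $O(n^d)$; we give an algorithm that gains a factor $\sqrt n$, and we show that the exponent cannot be lowered further. A single reduction gives all the lower bounds. It also raises the hardness of OBDD minimization from every constant to $s^{1-\varepsilon}$, where $s$ is the size of the given diagram.

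\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}\hline
Problem & Dimension & Achievable ratio & NP-hard ratio\\\hline
\MSAMin & fixed $d\ge1$ & $O(n^{d-1/2})$ & $n^{d-1/2-\varepsilon}$\\\hline
\CSTMin & fixed $d\ge2$ & $O(n^{d-1})$ & $n^{d-1-\varepsilon}$\\\hline
\CSTMin & fixed $d\ge2$ & $O(m^{(d-1)/(d+1)})$ & $m^{(d-1)/(d+1)-\varepsilon}$\\\hline
Both & unrestricted & $m$ & $m^{1-\varepsilon}$\\\hline
\end{tabular}
\caption{Approximability of the labeling problems for $n$ vertices and $m$ simplices.}\label{tab}
\end{table}

The reduction needs a strong hardness result for the minimum weight of a satisfying assignment of a monotone circuit. This problem was introduced by Alekhnovich, Buss, Moran and Pitassi \cite{ABMP}. Dinur and Safra \cite{DS} proved a hardness factor $2^{\log^{1-o(1)}n}$. Umans \cite{U} obtained a polynomial factor when the circuit may use negations, and Charikar, Naamad and Wirth \cite{CNW} obtained one for monotone circuits under an average-case conjecture. We prove NP-hardness within $I^{1-\varepsilon}$ for monotone circuits with $I$ inputs (Lemma~\ref{circuit}), which we have not found in the literature.

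\section{Labeled Complexes: Definitions and Main Results}

Let $K$ be a simplicial complex of dimension $d\geq 1$ on a set $V$ of $n$ vertices. We count the empty set as a face, and write $m$ for the number of faces. We identify a labeling with a linear order $\prec$ on $V$. The \emph{residual} of a face $\sigma$ is
\[
\Res(\sigma)=\{\tau\subseteq V \mid \sigma\cup\tau\in K \text{ and } x\prec y \text{ for all } x\in\sigma,\ y\in\tau\}.
\]
This is the set of words that can follow the word of $\sigma$. The states of $\MSA$ are therefore the distinct residuals. The nodes of $\CoST$ are the root and the distinct pairs $(\mathrm{last}(\sigma),\Res(\sigma))$ with $\sigma\ne\emptyset$. The node of $\sigma$ has one outgoing edge for each singleton in $\Res(\sigma)$.

We use the size measures of \cite{BKT}: \textbf{$\msa(K,\prec)$ is the number of states of $\MSA$, and $\cst(K,\prec)$ is the number of edges of $\CoST$.} The two problems ask for an order minimizing these quantities. The input is the list of faces. For fixed $d$, this is polynomially equivalent to the list of maximal simplices.

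\begin{theorem}\label{hard}
Fix $d\ge1$ and $\varepsilon>0$. There is a polynomial-time reduction that maps a 3-CNF formula $\varphi$ to a $d$-dimensional complex $K$, on $n$ vertices, with the following properties.
\begin{enumerate}
\item If $\varphi$ is satisfiable, some order has $\msa(K,\prec)\le n^{1/2+\varepsilon}$ and $\cst(K,\prec)\le n^{2+\varepsilon}$.
\item If $\varphi$ is unsatisfiable, every order has $\msa(K,\prec)\ge n^{d-\varepsilon}$ and $\cst(K,\prec)\ge n^{d+1-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{alg}
Fix $d\ge1$. For $d$-dimensional complexes, \MSAMin\ has a deterministic polynomial-time algorithm with ratio $O(n^{d-1/2})$. For \CSTMin, every order has ratio $O(\min\{n^{d-1},m^{(d-1)/(d+1)}\})$.
\end{theorem}

We prove Theorem~\ref{alg} in Section~\ref{Salg}, and Theorem~\ref{hard} in Sections~\ref{Sgap} and~\ref{Shard}. Together they give Table~\ref{tab}. For the last two rows, note that $m=O(n^{d+1})$, that both sizes are at most $m$, and that $d$ can be taken to be a large constant.

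\section{Approximation Algorithms}\label{Salg}

\subsection{Labeling for the Compressed Simplex Tree}

Let $K$ have $e$ edges. The root of $\CoST$ has $n$ children, with distinct labels, and these children have $e$ outgoing edges in total. Hence $n+e\le\cst(K,\prec)\le m$ for every order, and every order has ratio at most $m/(n+e)$.

A face with $j\ge2$ vertices consists of an edge and $j-2$ further vertices, so $m=O((n+e)n^{d-1})$. Also, if $A$ is the adjacency matrix of the 1-skeleton, the number of such faces is at most $\mathrm{tr}(A^j)\le\mathrm{tr}(A^2)^{j/2}=(2e)^{j/2}$. Thus $n+e=\Omega(m^{2/(d+1)})$. These two bounds prove the second statement of Theorem~\ref{alg}.

\subsection{Labeling for the Minimal Simplex Automaton}

Let $\prec^*$ be an optimal order, with residuals $\Res^*$, and put $t=\msa(K,\prec^*)$. All faces with $d+1$ vertices have the residual $\{\emptyset\}$. So every order has $O(n^d)$ states, which suffices when $t\ge\sqrt n$. We assume from now on that $t<\sqrt n$ and that $t$ is known, since we can try each value and keep the best order found.

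For a set $\rho$ of $d-1$ vertices, let $G_\rho$ be the graph on $V$ in which $x$ and $a$ are adjacent when $\rho\cup\{x,a\}$ is a face with $d+1$ vertices. Write $\Nb_\rho(x)$ for the neighborhood of $x$ in $G_\rho$. For $W\subseteq V$ and $u,v\in W$, define
\begin{align*}
\Lk_W(u)&=\{f\subseteq W\setminus\{u\}\mid |f|=d,\ f\cup\{u\}\in K\},\\
\dist_W(u,v)&=\bigl|\{\rho\subseteq W\mid \Nb_\rho(u)\cap W\ne\Nb_\rho(v)\cap W\}\bigr|,\\
\Phi(W)&=\textstyle\sum_{\rho\subseteq W}\mathrm{rank}\,G_\rho[W].
\end{align*}
Here $\rho$ always has $d-1$ elements, and the rank of a graph is that of its adjacency matrix.

\begin{lemma}\label{rank}
We have $\Phi(V)\le2dt\,n^{d-1}$. Moreover, if $Z\subseteq W$ meets every member of $\Lk_W(u)\triangle\Lk_W(v)$, then $\Phi(W\setminus Z)\le\Phi(W)-\dist_W(u,v)$.
\end{lemma}
\begin{proof}
Write the adjacency matrix of $G_\rho$ as $T+T^{\top}$, where row $x$ of $T$ records the neighbors of $x$ that follow it in $\prec^*$. Suppose this row is nonzero, and split $\rho$ into its parts $\rho^-$ before $x$ and $\rho^+$ after $x$. The row records the vertices $a\notin\rho^+$ with $\rho^+\cup\{a\}\in\Res^*(\rho^-\cup\{x\})$. There are $d$ possibilities for $\rho^+$ and $t$ for the residual, so $\mathrm{rank}\,G_\rho\le2dt$.

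For the second statement, no term of $\Phi$ increases when $Z$ is deleted. Consider a set $\rho$ counted by $\dist_W(u,v)$. The difference of rows $u$ and $v$ of $G_\rho[W]$ is nonzero. If $\rho$ meets $Z$, its term is positive and disappears. Otherwise, every $a$ in the support of the difference has $\rho\cup\{a\}\in\Lk_W(u)\triangle\Lk_W(v)$, and so lies in $Z$. Deleting the columns in $Z$ then sends a nonzero vector of the row space to zero, and the rank drops.
\end{proof}

Put $\Delta=t\,n^{d-3/2}$. The \emph{ball} with center $c\in W$ is $\{x\in W\mid\dist_W(c,x)\le\Delta\}$. Given a family $\mathcal F$ of nonempty subsets of $W$, each of size at most $d$, consider the following procedure. While some $f\in\mathcal F$ is disjoint from all the balls chosen so far, choose the balls centered at all vertices of $f$. The procedure \emph{succeeds} if it stops within $t$ iterations.

\begin{lemma}\label{greedy}
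For every nonempty $W$, the procedure succeeds on the family of singletons of $W$, or on $\Lk_W(u)\triangle\Lk_W(v)$ for some $u,v\in W$ with $\dist_W(u,v)>\Delta$.
\end{lemma}
\begin{proof}
Partition $V$ into at most $t$ classes according to $\Res^*(\{x\})$, and order the classes by their last vertices in $\prec^*$. We first show that if $u,v\in W$ belong to one class, then every $f\in\Lk_W(u)\triangle\Lk_W(v)$ meets an earlier class. Say $f\in\Lk_W(u)$. If all of $f$ followed $u$, we would have $f\in\Res^*(\{u\})=\Res^*(\{v\})$ and so $f\in\Lk_W(v)$. Hence some $a\in f$ precedes $u$, and $\{u\}\in\Res^*(\{a\})$. The last vertex of the class of $a$ has the same residual as $a$, so it also precedes $u$, as required.

Call a class \emph{narrow} if any two of its vertices in $W$ are at distance at most $\Delta$. If all classes are narrow, let $\mathcal F$ be the family of singletons. Otherwise, take $u,v\in W$ at distance greater than $\Delta$ in the first class that is not narrow, and let $\mathcal F=\Lk_W(u)\triangle\Lk_W(v)$. In both cases every $f\in\mathcal F$ meets a narrow class. Each iteration therefore chooses a ball centered at an uncovered vertex of a narrow class, and this ball contains all vertices of that class in $W$. There are at most $t$ iterations.
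\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Start with $W=V$ and the empty order. In each round, try all the families of Lemma~\ref{greedy} and select one on which the procedure succeeds. Take its at most $dt$ balls one after another, append the vertices of each that are not yet placed, and delete them from $W$. Stop when $W$ is empty.

A round that uses the singletons is the last. By Lemma~\ref{rank}, any other round lowers $\Phi$ by more than $\Delta$. So there are at most $1+2d\sqrt n$ rounds and $O(t\sqrt n)$ balls, and the running time is polynomial.

We now count the residuals of the resulting order. Faces whose size is not $d$ give $O(n^{d-1})$ residuals. Let $\sigma=\{x\}\cup\rho$ have $d$ vertices, with $x$ first. Suppose $x$ was placed as part of the ball with center $c$, in a round that began with the set $W$. Then $\rho\subseteq W$, and $\Res(\sigma)$ consists of $\emptyset$ and the singletons from $\Nb_\rho(x)$ that follow $\sigma$.

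For each $x$, at most $\Delta$ sets $\rho$ have $\Nb_\rho(x)\cap W\ne\Nb_\rho(c)\cap W$. For all other $\rho$, the residual is determined by the ball and $\rho$. This is immediate for $d\ge2$, because the last vertex of $\sigma$ is in $\rho$. For $d=1$ we have $\Delta<1$, so the vertices of a ball have equal neighborhoods in $W$. They are then pairwise nonadjacent, and those placed together have the same later neighbors. The number of states is thus at most
\[
O(n^{d-1})+n\Delta+O(t\sqrt n)\,n^{d-1}=O(t\,n^{d-1/2}).\qedhere
\]
\end{proof}

\section{Two Gap Problems}\label{Sgap}

Let $\nu$ be the size of $\varphi$. By adding unused variables, we regard assignments as strings in $\{0,1\}^\nu$. Throughout, $\nu$ is assumed to be large in terms of the constants involved, which can be ensured by padding.

\subsection{Monotone Circuits}

A \emph{monotone circuit} has AND and OR gates with two operands each, and no constants. It \emph{accepts} $X\subseteq[I]=\{1,\dots,I\}$ if it outputs 1 when exactly the inputs in $X$ are 1.

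We use the expanders of Guruswami, Umans and Vadhan \cite{GUV}. Fix $\alpha>0$. For all $\ell$ and $2\le L\le2^\ell$, they give a map $\Gamma:\{0,1\}^\ell\times[D]\to[I_0]$, computable in time polynomial in $\ell$, such that
\[
D=O\bigl((\ell\log L)^{1+1/\alpha}\bigr),\qquad I_0\le D^2L^{1+\alpha},\qquad |\Gamma(A\times[D])|\ge D|A|/2\quad\text{whenever } |A|\le L.
\]

\begin{lemma}\label{circuit}
Fix $\delta\in(0,1)$. From $\varphi$ we can build in polynomial time a monotone circuit $C$ with $I\ge\nu$ inputs, where $I$ is a power of two, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, $C$ accepts a set of size at most $I^\delta$;
\item if $\varphi$ is unsatisfiable, every set accepted by $C$ has size at least $I^{1-\delta}$.
\end{enumerate}
\end{lemma}

The circuit searches the tree of partial assignments and keeps the surviving prefixes in a hash table. Taking a conjunction over a family of perfect hash functions is an idea of Marx \cite{M} (see also \cite{GLRZ}), and the use of expanding graphs to widen a gap follows Umans \cite{U}. Pruning a prefix tree to polynomial width is familiar from the theory of sparse sets \cite{OW}.

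\begin{proof}
Take the expander with $\alpha=\delta/2$, $\ell=\nu+1$ and $L=\nu^c$, for a constant $c$. Then $D\le\nu^{c_0}$, where $c_0$ depends only on $\delta$. Let $I$ be the least power of two that is at least $\max\{I_0,L\}$, so that $I\le2D^2L^{1+\delta/2}$. Choose $c$ large enough that
\[
\nu D+1\le I^\delta\qquad\text{and}\qquad I^{1-\delta}\le L/2.
\]
Encode the strings $w$ of length at most $\nu$ injectively in $\{0,1\}^{\nu+1}$, and let $\Gamma(w)\subseteq[I]$ be the set of neighbors of $w$. Given $X\subseteq[I]$, call $w$ \emph{allowed} if $\Gamma(w')\subseteq X$ for every nonempty prefix $w'$ of $w$. Any given assignment is allowed by a set of size at most $\nu D$. On the other hand, if $|X|<L/2$, then fewer than $L$ nonempty strings are allowed, by expansion.

Let $p$ be a prime between $\nu L^2$ and $2\nu L^2$. For $a\in\mathbb F_p$, put $H_a(w)=\sum_i w_ia^{i-1}\in\mathbb F_p$. Two distinct strings of the same length have the same value for fewer than $\nu$ choices of $a$. Hence, if $|X|<L/2$, some $H_a$ is injective on the allowed strings of each length.

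We store $j$-bit strings on $2j$ wires $r_{i,\beta}$, with $i\in[j]$ and $\beta\in\{0,1\}$. The wires \emph{contain} $w$ if $r_{i,w_i}=1$ for all $i$. They \emph{equal} $w$ if, in addition, the other wires are 0. Let $f(w)$ be a polynomial-time predicate. Pushing negations to the inputs gives a monotone circuit $[f(w)]$ of polynomial size on these wires, where we permit constants for the moment. Its output is $f(w)$ if the wires equal $w$, and at least $f(w)$ if they contain $w$.

Fix $a$. For $0\le j\le\nu$ and $y\in\mathbb F_p$, the \emph{slot} $(j,y)$ has an occupancy wire $o^{j,y}$ and storage wires $r^{j,y}_{i,\beta}$ for $i\le j$. Set $o^{0,0}=1$ and $o^{0,y}=0$ for $y\ne0$. For $j<\nu$, define
\[
z^{j,y}_\beta=o^{j,y}\wedge\bigwedge_{k\in[I]}\bigl([k\notin\Gamma(w\beta)]\vee x_k\bigr),
\]
where $x_1,\dots,x_I$ are the inputs and the brackets read the storage wires of slot $(j,y)$. Writing $y_\beta=y-\beta a^j$, define the next level by
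\[
o^{j+1,y}=\bigvee_{\beta}z^{j,y_\beta}_\beta,\qquad
r^{j+1,y}_{i,\gamma}=\bigvee_{\beta}\bigl(z^{j,y_\beta}_\beta\wedge r^{j,y_\beta}_{i,\gamma}\bigr)\ \ (i\le j),\qquad
r^{j+1,y}_{j+1,\gamma}=z^{j,y_\gamma}_\gamma .
\]
Let $C_a=\bigvee_y\bigl(o^{\nu,y}\wedge[\varphi(w)]\bigr)$, where the bracket reads slot $(\nu,y)$, and let $C'=\bigwedge_aC_a$.

By induction on $j$, for every $a$ and every allowed $w$ of length $j$, the slot $(j,H_a(w))$ is occupied and its wires contain $w$. So $C'$ accepts $X$ whenever a satisfying assignment is allowed.

Now let $\varphi$ be unsatisfiable and $|X|<L/2$. Choose $a$ such that $H_a$ is injective on the allowed strings of each length. We show by induction that every occupied slot $(j,y)$ has wires equal to an allowed string $w$ with $H_a(w)=y$. If this holds at level $j$, then $z^{j,y}_\beta=1$ exactly when slot $(j,y)$ is occupied by a string $w$ such that $w\beta$ is allowed. By injectivity, at most one of the two wires $z$ feeding a slot of level $j+1$ is 1, so the statement holds at that level too. At level $\nu$, every occupied slot evaluates $\varphi$ correctly. Hence $C_a$ and $C'$ reject $X$.

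Finally, let $C=(C'\wedge x_1)\vee(x_1\wedge\dots\wedge x_I)$. This function is not constant, so the constants can be eliminated from the circuit. It has both required properties.
\end{proof}

\subsection{Label Cover}

A Label Cover instance consists of a bipartite graph with sides $U,U'$ and no isolated vertices, an alphabet $[q]$, and a map $\pi_{uu'}:[q]\to[q]$ for each edge $uu'$. An assignment $\ell:U\cup U'\to[q]$ satisfies this edge if $\pi_{uu'}(\ell(u))=\ell(u')$. By the PCP theorem \cite{AS,ALMSS} and parallel repetition \cite{R}, for each $\eta>0$ there are a constant $q$ and a polynomial-time reduction from 3-SAT with the following property. Satisfiable formulas give instances in which all edges can be satisfied, and unsatisfiable formulas give instances in which every assignment satisfies less than an $\eta$ fraction of them.

Call the pairs $(u_1,Y_1),\dots,(u_d,Y_d)$, with $u_j\in U$ and $Y_j\subseteq[q]$, \emph{conflicting} if the $u_j$ have a common neighbor $u'$ for which the sets $\pi_{u_ju'}(Y_j)$ are pairwise disjoint. The next lemma is a standard decoding argument, as in \cite{DGKR}.

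\begin{lemma}\label{lc}
Let $M\ge2$, and take $\eta=1/(dM^2)$. Suppose $\varphi$ is unsatisfiable, and let $Y_u$ be a set of $M-1$ labels for each $u\in U$. Then some $d$ of the pairs $(u,Y_u)$ are conflicting.
\end{lemma}
\begin{proof}
Suppose not. For each $u'$, take a maximal pairwise disjoint family among the sets $\pi_{uu'}(Y_u)$. It has fewer than $d$ members, so its union $Y_{u'}$ has at most $dM$ labels. This union meets every $\pi_{uu'}(Y_u)$. Choosing each label uniformly from the corresponding set $Y_u$ or $Y_{u'}$ satisfies every edge with probability at least $\eta$, a contradiction.
\end{proof}

\section{Hardness of Labeling}\label{Shard}

We build the complex from groups of vertices called cells. Each vertex carries a binary string, and each position of the string is \emph{guarded} by some other cells. The automaton must remember a bit as long as one of its guards is still to come. An AND gate is thus a cell that costs almost nothing once both operands are placed. An OR gate is a cell whose two operands guard half of the positions each. Placing it after only one operand costs the square root of its size, and this is the source of the exponent $1/2$.

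We compose the circuit of Lemma~\ref{circuit} with itself, as in \cite{ABMP}, to obtain a gadget that costs about $\sqrt n$ or about $n$. Label Cover then lets a good order pay for one gadget at a time, while in the unsatisfiable case every order pays for $d$ gadgets at once.

\subsection{Construction}

Fix $\delta\in(0,1/2)$, sufficiently small in terms of $d$ and $\varepsilon$, and put $M=\lceil1/\delta\rceil$. Take the Label Cover instance of Lemma~\ref{lc}. By duplicating labels we may assume $q\ge M$. Take also the circuit $C$ of Lemma~\ref{circuit}, with $I=2^\lambda$ inputs and $S$ gates. For a constant $h$ chosen below, put
\[
b=2h\lambda,\qquad N=2^b=I^{2h}.
\]

\noindent\textbf{Cells and modules.} The cells are partitioned into \emph{modules}. Each cell has a \emph{name}, which is a binary string that is empty unless we specify it. Each position $i\in[b]$ of each cell has a nonempty set of cells as its guards. A pair $(u,Y)$, with $u\in U$ and $Y\subseteq[q]$, is a \emph{seed} if $|Y|=M-1$, and a \emph{selector} if $|Y|\ge M$.
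\begin{enumerate}
\item Each seed has one module, called its \emph{relay}. It consists of a \emph{gate cell} $(s,g)$ for every gate $g$ of $C$ and every word $s$ over $[I]$ of length less than $h$, a \emph{leaf} for every word $s\in[I]^h$, and one \emph{buffer}. The name of a gate cell or leaf is its word $s$, written with $\lambda$ bits per letter. Its \emph{depth} is the length of $s$.

Let $\out(s)$ be the leaf $s$ if $s$ has length $h$, and the cell $(s,\text{output gate})$ otherwise. The cell $\out(\emptyset)$ is the \emph{root}, and is the only \emph{port} of the seed. The operands of $(s,g)$ are obtained from those of $g$ by replacing a gate $g'$ with $(s,g')$ and an input $x_k$ with $\out(sk)$.

Both operands of an AND cell guard all its positions. In an OR cell, the first operand guards the odd positions and the second guards the even ones. The buffer guards all positions of all leaves of its relay.

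\item Each selector $(u,Y)$ has $d$ cells, which are its ports. Each is a module by itself. Let $a_1,\dots,a_M$ be the $M$ smallest elements of $Y$. The $k$-th \emph{child} of the selector is $(u,Y\setminus\{a_k\})$. In each of the $d$ cells, the positions $i\equiv k\pmod M$ are guarded by all ports of the $k$-th child.

\item There are $d$ \emph{key} cells, each a module by itself. Every position of a key cell is guarded by all ports of all the selectors $(u,[q])$. Every position of every buffer is guarded by all key cells.
\end{enumerate}
A \emph{team} is a set of $d$ modules of one of three kinds: the key cells, the cells of one selector, or the relays of $d$ conflicting seeds.

\medskip\noindent\textbf{The graph $G$.} A vertex is a triple $(v,\xi,\theta)$. Here $v$ is a cell, $\xi\in\{0,1\}^b$ begins with the name of $v$, and the \emph{type} $\theta=(B,i)$ consists of any module $B$ and any position $i$. The vertices with given $v$ and $\theta$ form a \emph{column} of $v$. All columns of $v$ have the same size, which we call the \emph{weight} of $v$. It is $N/I^j$ for a gate cell or leaf of depth $j$, and $N$ for other cells. There are two kinds of edges.
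\begin{itemize}
\item[(E1)] The vertex $(v,\xi,\theta)$ is adjacent to $(v',\xi',(B,i))$ if $v$ lies in $B$, the cell $v'$ guards position $i$ of $v$, and $\xi_i=1$.
\item[(E2)] In each relay, all vertices of gate cells are adjacent to all vertices of the buffer.
\end{itemize}
No edge lies inside a cell, and no edge joins two different modules of one team.

\medskip\noindent\textbf{The complex $K$.} A \emph{partial transversal} of a team is a set with at most one vertex in each module of the team, and no other vertices. The faces of $K$ are the sets $\tau$ and $\tau\cup\{a\}$, where $\tau$ is a partial transversal of some team and either
\begin{itemize}
\item $a$ is adjacent to a vertex of $\tau$, or
\item $|\tau|<d$ and $a$ lies outside the modules of that team.
\end{itemize}
To see that $K$ is closed under subsets, consider $\tau'\cup\{a\}$ with $\tau'\subsetneq\tau$. If $a$ is outside the team, the second rule applies. Otherwise $a$ is adjacent to the vertex $x\in\tau$ of its own module. Then the first rule applies if $x\in\tau'$, and $\tau'\cup\{a\}$ is a partial transversal if $x\notin\tau'$. Every vertex of $G$ is a face, and $K$ has dimension $d$. We record three properties.
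\begin{itemize}
\item[(K1)] Whether a set is a face depends only on the modules of its vertices and the edges of $G$ among them.
\item[(K2)] If a face has two vertices in one module $B$, they are adjacent. Every other vertex of the face then lies in a module different from $B$ that shares a team with $B$.
\item[(K3)] Let $\sigma$ be a partial transversal with $d$ vertices, and let $a\notin\sigma$. Then $\sigma\cup\{a\}\in K$ if and only if $a$ is adjacent to a vertex of $\sigma$.
\end{itemize}
The first two follow from the definition. The third holds because $\sigma$ contains no edge of $G$, while every face with $d+1$ vertices contains one.

\medskip\noindent\textbf{Size.} Let $\kappa$ be the number of modules. Both $\kappa$ and $S$ are polynomial in $\nu\le I$, and neither depends on $h$. We fix $h$ so that $\kappa,S\le N^\delta$. For large $\nu$, we also have $b,2^h\le N^\delta$. We write $f\lesssim g$ for $f\le N^{O(\delta)}g$, where the constant in the exponent depends only on $d$. There are $\kappa b$ types, and the weights in a relay sum to $(hS+2)N$. Hence
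\[
N\le n\le\kappa^2b\,(hS+2)N\lesssim N,
\]
and the faces of $K$ can be listed in polynomial time.

\subsection{A Good Labeling for Satisfiable Formulas}

\begin{lemma}\label{yes}
If $\varphi$ is satisfiable, some order has $\msa(K,\prec)\lesssim\sqrt N$ and $\cst(K,\prec)\lesssim N^2$.
\end{lemma}
\begin{proof}
Let $\ell$ satisfy all edges of the Label Cover instance. Call a seed or selector $(u,Y)$ \emph{active} if $\ell(u)\in Y$. The relays of two different active seeds are never in one team, because both projections would contain $\ell(u')$.

Let $C$ accept $X$, with $|X|\le I^\delta$. In each relay, declare the leaves in $X^h$ \emph{true}, and evaluate the gate cells. Since $C$ accepts $X$ and all its gates are 0 on the empty set, induction from the leaves shows that $\out(s)$ is true exactly when all letters of $s$ are in $X$, and that no other words $s$ have true cells. So the root is true, and a relay has at most $(hS+1)|X|^h\lesssim1$ true cells.

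We list the vertices of each cell consecutively, and order the cells in five stages. Within each stage, the operands of a gate cell precede it.
\begin{enumerate}
\item For each active seed in turn, the true cells of its relay.
\item The cells of the active selectors, by increasing $|Y|$, and then the key cells.
\item For each active seed in turn, its buffer and then the rest of its relay.
\item For each inactive seed in turn, its buffer and then the rest of its relay.
\item The cells of the inactive selectors, by increasing $|Y|$.
\end{enumerate}
Call a maximal interval of the order that is contained in one module a \emph{segment}. There are at most $2\kappa$ segments. Only the relays of active seeds are split, and no relay of an inactive seed lies between their parts. Consequently:
\begin{itemize}
\item[$(*)$] If $x\prec z\prec y$, with $x,y$ in a module $B$ and $z$ in a module $B'\ne B$, then $B$ and $B'$ share no team.
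\end{itemize}

Call a position of a cell \emph{exposed} if it is not fixed by the name and one of its guards comes after the cell. A cell of stage 1 has at most $b/2$ exposed positions. Indeed, the name of a leaf has $b/2$ bits, a true AND cell follows both its operands, and a true OR cell follows at least one. An active selector has at most one inactive child, so its cells have at most $\lceil b/M\rceil$ exposed positions. No other cell has any.

Let $\Lambda(x)$ be the set of later neighbors of $x$ in $G$. For $x=(v,\xi,\theta)$, it is determined by $v$, $\theta$ and the exposed bits of $\xi$. There are $\lesssim1$ cells with exposed positions, and $\lesssim I^h=\sqrt N$ cells in all. Hence $\Lambda(x)$ takes $\lesssim\sqrt N$ values.

Let $\Lambda'(x)$ be the part of $\Lambda(x)$ outside the module of $x$. Edges leave a relay only from its root and its buffer, and the key cells precede the buffer. So, within a relay, $\Lambda'(x)$ is empty except at the root, where it is determined by the cell and the type. Outside the relays it is determined by the cell, the type and at most $\lceil b/M\rceil$ bits. Hence $\Lambda'(x)$ takes $\lesssim1$ values.

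The \emph{signature} of a face $\sigma=\{x_1\prec\dots\prec x_k\}$, with $k\geq1$, records the module and the set $\Lambda'(x_i)$ of each $x_i$, the pairs $i,j$ for which $x_i$ and $x_j$ are adjacent, and the segment of $x_k$. There are $\lesssim1$ signatures.

\begin{claim}\label{sig}
The signature of $\sigma$ and the set $\Lambda(x_k)$ determine $\Res(\sigma)$.
\end{claim}

The claim gives $\lesssim\sqrt N$ residuals. It also shows that a node of $\CoST$ other than the root is determined by a signature and a last vertex. So $\CoST$ has $\lesssim n$ nodes, each with at most $n$ outgoing edges.
\end{proof}

\begin{proof}[Proof of Claim~\ref{sig}]
Let $\sigma'=\{x'_1\prec\dots\prec x'_k\}$ be a face with the same signature and with $\Lambda(x'_k)=\Lambda(x_k)$. By symmetry, it suffices to show that every $\tau\in\Res(\sigma)$ belongs to $\Res(\sigma')$. Let $y\in\tau$.

First, $y$ follows $x'_k$. Otherwise $x_k\prec y\preceq x'_k$, so $y$ lies in the segment of $x_k$. By (K2) it is adjacent to $x_k$. Then $y\in\Lambda(x_k)=\Lambda(x'_k)$, which is impossible.

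Second, $y$ is adjacent to $x_i$ if and only if it is adjacent to $x'_i$. For $i=k$ this follows from $\Lambda(x_k)=\Lambda(x'_k)$. For $i<k$ it follows from $\Lambda'(x_i)=\Lambda'(x'_i)$, provided $y$ is outside the module of $x_i$. If $y$ were in that module, then by (K2) the vertex $x_k$ would lie in another module sharing a team with it. Since $x_i\prec x_k\prec y$, this contradicts $(*)$.

Now (K1) gives $\sigma'\cup\tau\in K$, and so $\tau\in\Res(\sigma')$.
\end{proof}

\subsection{All Labelings for Unsatisfiable Formulas}

Suppose $\varphi$ is unsatisfiable, and fix any order of the vertices. Cells need not be consecutive in it. Given a prefix $P$ of the order, call a cell \emph{early} if some column has at least half of its vertices in $P$. Call it \emph{late} if every column has at least half of its vertices outside $P$. Every cell is early or late, and it may be both.

Let $P$ be the shortest prefix for which all key cells are early. Columns have even size, so the key cell containing the last vertex of $P$ is also late.

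Call a cell \emph{open} if it is early and each of its positions has a late guard. If a cell is early but not open, then all guards of one of its positions are early.

\begin{lemma}\label{open}
There are a team $\{B_1,\dots,B_d\}$ and sets $Q_j\subseteq B_j$ of open cells, each of total weight $\gtrsim N$, such that each $Q_j$ is one of the following:
\begin{enumerate}
\item a single key cell, selector cell or buffer;
\item a set of leaves;
\item a set of gate cells with a common depth and a common gate, in a relay whose buffer is late.
\end{enumerate}
\end{lemma}
\begin{proof}
The key cells are early and have the same guards. If they are open, we are done. Otherwise all ports of all the selectors $(u,[q])$ are early. If all ports of a selector are early, then either they are all open and we are done, or all ports of one of its children are early. Descending in this way, we may assume that each $u\in U$ has a seed $(u,Y_u)$ whose root is early. By Lemma~\ref{lc}, the relays of $d$ such seeds form a team. We find the required set in each of these relays.

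If the buffer is early, it is open, because one key cell is late. We then take the buffer. Otherwise the buffer is late, and every early leaf is open. Let $A_i$ be the set of words $s\in[I]^i$ for which $\out(s)$ is early, so that $|A_0|=1$.

Suppose $s\in A_i$, $i<h$, and no cell $(s,g)$ is open. Among the cells $(s,g)$, every early AND cell then has both operands early, and every early OR cell has at least one early operand. By induction along the circuit, $C$ accepts $\{k\mid sk\in A_{i+1}\}$. This set therefore has at least $I^{1-\delta}$ elements.

Let $i<h$ be the first depth at which at least half of the words $s\in A_i$ have an open cell $(s,g)$, and put $i=h$ if there is none. Then $|A_i|\ge(I^{1-\delta}/2)^i$. At depth $i$ there are at least $|A_i|/(2S)$ open cells that are all leaves or all have the same gate. Their total weight is at least
\[
\frac{(I^{1-\delta}/2)^i}{2S}\cdot\frac N{I^i}\ \ge\ \frac{N}{2^{h+1}S\,N^{\delta/2}}\ \gtrsim\ N.\qedhere
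\]
\end{proof}

\begin{lemma}\label{no}
There are $\gtrsim N^d$ faces $\sigma\subseteq P$ for which the sets $F(\sigma)=\{a\notin P\mid\sigma\cup\{a\}\in K\}$ are pairwise distinct and have size at least $N/2$.
\end{lemma}
\begin{proof}
Take the sets $Q_j$ of Lemma~\ref{open}, and let $Q$ be their union. We first check the following statement.
\begin{itemize}
\item[$(**)$] A guard of a cell of $Q$ is not guarded by a cell of $Q$, and is not joined to one by (E2).
\end{itemize}
For the key team, the guards are selector cells, which are guarded only by ports of seeds and selectors. For the team of a selector, the guards are ports of its children. These are guarded by ports of pairs with still smaller sets, or by cells in a relay. In both cases $Q$ lies outside the relays, so (E2) plays no role.

For a team of relays, there are three cases. The guards of a buffer are key cells, which are guarded only by selector cells and have no (E2) edges. The guard of a leaf in $Q_j$ is its buffer, which is guarded by key cells and joined to the gate cells of $B_j$; none of these is in $Q$. The guards of a gate cell in $Q_j$ are its operands. These are guarded by, or joined to, only their own operands and the buffer of $B_j$. Since $C$ is acyclic, none of those has the depth and gate of $Q_j$. This proves $(**)$.

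For each cell of $Q_j$, choose a column with at least half of its vertices in $P$. Let $X_j$ be the set of vertices of these columns that lie in $P$ and have $\xi\ne0$. The cells of $Q_j$ have distinct names of equal length, so the vertices of $X_j$ have distinct strings $\xi$. In particular, the condition $\xi\neq0$ excludes at most one vertex, and $|X_j|\gtrsim N$.

Let $\sigma=\{x_1,\dots,x_d\}$ with $x_j\in X_j$. By (K3), $F(\sigma)$ is the set of vertices outside $P$ that are adjacent to some $x_j$. Let $Z_{j,i}$ be the set of vertices outside $P$ that have type $(B_j,i)$ and belong to a guard of position $i$ of a cell of $Q_j$. We show that $F(\sigma)$ meets $Z_{j,i}$ if and only if bit $i$ of $x_j$ is 1.

If the bit is 1, a late guard of position $i$ of the cell of $x_j$ supplies a neighbor in $Z_{j,i}$. Conversely, by $(**)$, an edge between $\sigma$ and $a\in Z_{j,i}$ must be of kind (E1), with $a$ on the side of the guard. The type of $a$ then forces the other end to be $x_j$ and its bit $i$ to be 1. Thus $F(\sigma)$ determines all the strings, and hence determines $\sigma$.

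It remains to bound $|F(\sigma)|$. If $x_1$ lies in a gate cell, it is adjacent to the whole buffer, which is late and has weight $N$. Otherwise, choose a position $i$ at which $x_1$ has a 1, and a late guard of that position. This guard is a port, a key cell or a buffer, so it has weight $N$, and its column of type $(B_1,i)$ is adjacent to $x_1$. In both cases $|F(\sigma)|\ge N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
For $\sigma\subseteq P$, the set $F(\sigma)$ consists of the vertices $a\notin P$ with $\{a\}\in\Res(\sigma)$. So the faces of Lemma~\ref{no} have distinct residuals. They give $\gtrsim N^d$ states of $\MSA$, and $\gtrsim N^d$ nodes of $\CoST$ with at least $N/2$ outgoing edges each. Lemma~\ref{yes} covers the satisfiable case. Since $N\le n\lesssim N$, the theorem follows when $\delta$ is small enough.
\end{proof}

\subsection{Optimal Ordering for Binary Decision Diagrams}

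\begin{corollary}
For every $\varepsilon>0$, given an OBDD of size $s$, it is NP-hard to approximate within $s^{1-\varepsilon}$ the minimum size of an equivalent OBDD over all variable orders.
\end{corollary}
\begin{proof}
Take the complex $K$ of Theorem~\ref{hard}, with error parameter $1/4$, and let $f:\{0,1\}^V\to\{0,1\}$ be the indicator function of its faces. The nodes of the smallest OBDD for a given order correspond to the distinct subfunctions obtained by fixing a prefix of the variables (see \cite{W}). For a given prefix, each nonzero subfunction is determined by $\Res(\sigma)$, where $\sigma$ is the set of variables fixed to 1. So this OBDD has at most $(n+1)(\msa(K,\prec)+1)$ nodes.

For an arbitrary order, we can therefore build an OBDD of size $s=O(n^{d+1})$ in polynomial time. If $\varphi$ is satisfiable, some order has size $O(n^{7/4})$. If it is not, Lemma~\ref{no} gives $n^{d-1/4}$ distinct subfunctions for every order. The gap is $\Omega(n^{d-2})$, which exceeds $s^{1-\varepsilon}$ when $d$ is a large enough constant.
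\end{proof}

\section{Discussion and Conclusion}

We have shown that, unless $\mathrm{P}=\mathrm{NP}$, the best approximation exponents for labeling a $d$-dimensional complex are $d-\frac12$ for the Minimal Simplex Automaton and $d-1$ for the compressed Simplex Tree. For graphs, the first threshold is $\sqrt n$. In large dimension, it is NP-hard to tell a complex that can be compressed to $m^{\varepsilon}$ states from one that needs $m^{1-\varepsilon}$ states under every labeling. No polynomial-time labeling rule, such as the degree heuristic suggested in \cite{BKT}, can escape these bounds in the worst case.

Our results determine the ratios up to factors $n^{\varepsilon}$, and leave smaller factors open. For fixed $d$, we also do not know the best exponent for \MSAMin\ in terms of $m$. Finally, the complexes of our reduction are far from those met in geometric applications. It would be interesting to know what can be achieved for Rips complexes of points in a space of low dimension.

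\begin{thebibliography}{99}\small
\bibitem{ABMP} M.~Alekhnovich, S.~Buss, S.~Moran and T.~Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. \emph{J. Symb. Log.} 66(1), 2001.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.
\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45(1), 1998.
\bibitem{BDGT} V.~Bhargava, P.~Dutta, S.~Ghosh and A.~Tengse. The complexity of order-finding for ROABPs. arXiv:2411.18981, 2024.
\bibitem{BKT} J.-D.~Boissonnat, Karthik C.~S.\ and S.~Tavenas. Building efficient and compact data structures for simplicial complexes. \emph{SoCG} 2015; arXiv:1503.07444.
\bibitem{BM} J.-D.~Boissonnat and C.~Maria. The simplex tree: an efficient data structure for general simplicial complexes. \emph{Algorithmica} 70(3), 2014.
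\bibitem{BMaz} J.-D.~Boissonnat and D.~Mazauric. On the complexity of the representation of simplicial complexes by trees. \emph{Theoret. Comput. Sci.} 617, 2016.
\bibitem{BW} B.~Bollig and I.~Wegener. Improving the variable ordering of OBDDs is NP-complete. \emph{IEEE Trans. Computers} 45(9), 1996.
\bibitem{CNW} M.~Charikar, Y.~Naamad and A.~Wirth. On approximating target set selection. \emph{APPROX} 2016.
\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.} 34(5), 2005.
\bibitem{DS} I.~Dinur and S.~Safra. On the hardness of approximating label-cover. \emph{Inform. Process. Lett.} 89(5), 2004.
\bibitem{GLRZ} V.~Guruswami, B.~Lin, X.~Ren and X.~Zheng. On the approximability of parameterized minimum monotone satisfying assignment. arXiv:2607.06852, 2026.
\bibitem{GUV} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM} 56(4), 2009.
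\bibitem{M} D.~Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{J. Comput. System Sci.} 79(1), 2013.
\bibitem{OW} M.~Ogiwara and O.~Watanabe. On polynomial-time bounded truth-table reducibility of NP sets to sparse sets. \emph{SIAM J. Comput.} 20(3), 1991.
\bibitem{R} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27(3), 1998.
\bibitem{S} D.~Sieling. The nonapproximability of OBDD minimization. \emph{Inform. and Comput.} 172(2), 2002.
\bibitem{U} C.~Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. \emph{FOCS} 1999.
\bibitem{W} I.~Wegener. \emph{Branching Programs and Binary Decision Diagrams}. SIAM, 2000.
\end{thebibliography}

\end{document}
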